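# A short proof of the Das–Kempe one-sample theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Kempe proved that one random evaluation of a 1-Lipschitz function on $[0,1]$ estimates its integral with optimal worst-case expected error $1-\sqrt3/2$. Uniform sampling from $[2-\sqrt3,\sqrt3-1]$ attains this error. We give a short, self-contained proof. The upper bound comes from adding two identities and then applying one comparison of means and the AM–GM inequality. It needs no description of the worst-case functions. A final section gives short proofs of their two approximation schemes for finite metric spaces.

## 1. The theorem and its background

Let $M$ be $[0,1]$ or a finite metric space. Write $\mathcal L$ for the set of real 1-Lipschitz functions on $M$, and $\bar f$ for the mean of $f$ under the uniform distribution.

An *algorithm* is a pair $(p,g)$, where $p$ is a probability distribution on $M$ and $g:M\times\mathbb R\to\mathbb R$ is Borel. It draws $X\sim p$ and outputs $g(X,f(X))$. Its error is
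$$E(p,g)=\sup_{f\in\mathcal L}\ \mathbb E\,\bigl|g(X,f(X))-\bar f\bigr|.$$
For the algorithm that outputs the observed value, write
$$E(p)=\sup_{f\in\mathcal L}\ \mathbb E\,|f(X)-\bar f|.$$

**Theorem 1 (Das and Kempe [2]).** *Let $M=[0,1]$ and $c=2-\sqrt3$. Every algorithm satisfies*
$$E(p,g)\ \ge\ \frac c2=1-\frac{\sqrt3}{2}.$$
*The uniform distribution $p$ on $[c,1-c]$ satisfies $E(p)=c/2$.*

The only properties of $c$ that we use are $0<c<1/2$ and
$$(1-c)^2=2c. \tag{1}$$

### The previous proof

The only earlier proof I know is the original one [2, Sections 2 and 4]. Most of its work is in the upper bound, which has four stages:

1. Approximate $f$ by a function with finitely many zeros.
2. Replace and mirror pieces of its graph until at most two zeros remain in the sampling interval.
3. Reduce to tent functions through three cases, one with two subcases.
4. Maximize a piecewise polynomial of degree four over the position of the peak.

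The lower bound uses two explicit tents. It is extended to arbitrary $g$ by two applications of the minimax theorem, with distributions on equivalence classes of functions.

### What is new

The main contribution is the proof of the upper bound in Section 2, which replaces all four stages. It works directly with an arbitrary $f$, and its only parameter is the measure of the set of sample points where $f<\bar f$. It also explains the constant: $2-\sqrt3$ is the least $c$ for which the AM–GM step works.

The lower bound in Section 3 keeps two ideas of [2]: the pair of tents, and averaging over vertical shifts and reflections. Averaging over shifts is classical in location estimation [3]. We carry it out by one change of variables, with no minimax theorem.

Sections 2 and 3 are the whole proof of Theorem 1. Section 4 treats the finite-space results of [2].

## 2. The upper bound

Write $|A|$ for Lebesgue measure and $f_A=|A|^{-1}\int_A f$ for the mean of $f$ on $A$.

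The following lemma is related to Ostrowski-type comparisons of means over nested intervals [1]. Its proof uses two standard tools, the quantile coupling and Chebyshev's integral inequality.

**Lemma 2.** *Let $J\subseteq I$ be compact intervals with the same midpoint, and let $N\subseteq I$ be measurable with $0<|N|\le|J|$. Every 1-Lipschitz function $f$ on $I$ satisfies*
$$f_J-f_N\le\frac{|I|-|N|}{2}.$$

*Proof.* Put $q=|N|$ and $h=|I|-q$, and translate so that $I=[0,q+h]$. If $h=0$, the two means are equal, so assume $h>0$.

For $0<t<1$, let $x(t)$ be the least point with $|N\cap[0,x(t)]|=qt$, and let $y(t)=\frac{q+h}2+|J|\,(t-\frac12)$. These are the quantile functions of the uniform distributions on $N$ and $J$. Thus $f_N=\int_0^1f(x(t))\,dt$ and $f_J=\int_0^1f(y(t))\,dt$.

We have $x(t)=qt+h\alpha(t)$ and $y(t)=qt+h\beta(t)$, where
$$\alpha(t)=\frac{\bigl|[0,x(t)]\setminus N\bigr|}{h},\qquad \beta(t)=\frac12+\frac{|J|-q}{h}\Bigl(t-\frac12\Bigr).$$
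Both functions are nondecreasing and take values in $[0,1]$, because $|I\setminus N|=h$ and $0\le |J|-q\le h$. Also $\int_0^1\beta=\frac12$.

Integrating $(\alpha(s)-\alpha(t))(\beta(s)-\beta(t))\ge0$ over the unit square gives Chebyshev's inequality $\int\alpha\beta\ge\int\alpha\int\beta=\frac12\int\alpha$. Since $\min(\alpha,\beta)\ge\alpha\beta$, we conclude that
$$f_J-f_N\le h\int_0^1|\alpha-\beta|\le h\int_0^1(\alpha+\beta-2\alpha\beta)\le\frac h2.\qquad\square$$

**Proof of the upper bound in Theorem 1.** Let $I=[c,1-c]$ and $f\in\mathcal L$. Subtracting a constant, assume $\int_0^1f=0$. We must show that $\int_I|f|\le\frac c2\,|I|$.

Let $N=\{x\in I:f(x)<0\}$ and $q=|N|$. Replacing $f$ by $-f$ if necessary, assume $q\le|I|/2=\frac12-c$. Put
$$r=c+q,\qquad b=\frac{c}{2r},\qquad J=[b,1-b].$$
Since $c\le r\le\frac12$, we have $c\le b\le\frac12$. Hence $J\subseteq I$ and $|J|=q/r\ge q$.

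The condition $\int_0^1f=0$ gives two identities:
$$
\begin{aligned}
\int_I|f|=\int_If-2\int_Nf&=-c\,f_{[0,c]}-2q\,f_N-c\,f_{[1-c,1]},\\
0=2r\int_0^1f&=\phantom{-}c\,f_{[0,b]}+2q\,f_J+c\,f_{[1-b,1]}.
\end{aligned}
$$
If $q=0$, omit the middle terms here and below. Adding the identities gives
$$\int_I|f|=c\,\bigl(f_{[0,b]}-f_{[0,c]}\bigr)+2q\,\bigl(f_J-f_N\bigr)+c\,\bigl(f_{[1-b,1]}-f_{[1-c,1]}\bigr).$$

Apply Lemma 2 to each difference. For the first, take both intervals of the lemma to be $[0,b]$. For the last, take both to be $[1-b,1]$. We obtain
$$\int_I|f|\le c\,(b-c)+q\,(|I|-q).$$

By AM–GM and (1),
$$r\,(|I|-q)=r\,(1-c-r)\le\frac{(1-c)^2}{4}=\frac c2=rb.$$
Thus $|I|-q\le b$, and
$$\int_I|f|\le c\,(b-c)+qb=rb-c^2=\frac c2\,(1-2c)=\frac c2\,|I|.\qquad\square$$

**Remark.** This argument needs only $(1-c)^2\le2c$, so it applies to every $c\in[2-\sqrt3,\frac12)$. For all these $c$, uniform sampling from $[c,1-c]$ has error exactly $c/2$, since $f(x)=|x-\frac12|$ has $\bar f-f_I=c/2$.

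## 3. The lower bound

We first show that processing the observed value never helps.

**Lemma 3.** *On $[0,1]$ or a finite metric space, $E(p,g)\ge E(p)$ for all $p$ and $g$.*

*Proof.* Fix $f\in\mathcal L$ with $\bar f=0$, and let $R>D=\max|f|$. Give the algorithm the input $t\pm f$, where $t$ is uniform on $[-R,R]$ and the sign is an independent fair coin. This input lies in $\mathcal L$ and has mean $t$.

Fix the query point $x$ and put $a=f(x)$. The expected error at $x$ is
$$
\begin{aligned}
&\frac1{4R}\int_{-R}^{R}\bigl(|g(x,t+a)-t|+|g(x,t-a)-t|\bigr)\,dt\\
&\qquad\ge\frac1{4R}\int_{-(R-D)}^{R-D}\bigl(|g(x,y)-y+a|+|g(x,y)-y-a|\bigr)\,dy
\ \ge\ \Bigl(1-\frac DR\Bigr)|a|.
\end{aligned}
$$
The first step substitutes $y=t+a$ and $y=t-a$ in the two terms and shrinks the ranges of integration. The second is the triangle inequality.

Averaging over $x\sim p$ gives $E(p,g)\ge(1-D/R)\,\mathbb E|f(X)|$. Let $R\to\infty$ and take the supremum over $f$. $\square$

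**Proof of the lower bound in Theorem 1.** Consider the tents
$$u(x)=c-\Bigl|x-\frac{1-c}2\Bigr|,\qquad v(x)=c-\Bigl|x-\frac{1+c}2\Bigr|.$$
Both are 1-Lipschitz, and both have integral $c-(1+c^2)/4$, which is $0$ by (1).

Between the two peaks $u+v=c$, and elsewhere $|u-v|=c$. Hence $|u|+|v|\ge c$ everywhere. By Lemma 3, every algorithm satisfies
$$E(p,g)\ge E(p)\ge\tfrac12\,\mathbb E\bigl(|u(X)|+|v(X)|\bigr)\ge\frac c2.\qquad\square$$

This completes the proof of Theorem 1.

## 4. Supplement: finite metric spaces

Let $(M,d)$ have $n\ge2$ points and rational distances. Suppose that every closed ball is covered by $\lambda$ balls of half its radius. Bounded doubling dimension means bounded $\lambda$. By Lemma 3, the optimal error over all algorithms is $\mathrm{OPT}=\min_pE(p)$.

Das and Kempe [2, Section 3] gave a PTAS for bounded $\lambda$ and an FPTAS for points on a line. They replace $\mathcal L$ by discretized classes of nearly Lipschitz functions and prove approximation in both directions.

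We keep their linear program, their use of the 1-median, and their dynamic-programming idea. We round the points instead of the functions, which removes the need for those classes. In part (a), this also makes the exponent of $n$ independent of $\varepsilon$ and $\lambda$, whereas in [2] it depends on both.

**Theorem 4.** *For rational $0<\varepsilon\le1$, a distribution $p$ with $E(p)\le(1+\varepsilon)\mathrm{OPT}$ can be computed*

*(a) in time $C(\lambda,\varepsilon)$ times a fixed polynomial in the input size;*

*(b) in time polynomial in the input size and $1/\varepsilon$, if $M\subset\mathbb R$.*

*Proof.* **The scale of the error.** Let $o$ minimize the mean distance to the points of $M$, and call this mean distance $m$. The function $d(o,\cdot)\in\mathcal L$ has mean $m$, and every $d(y,\cdot)\in\mathcal L$ has mean at least $m$. Markov's inequality therefore gives, for $X\sim p$, $s>0$ and $y\in M$,
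$$\Pr[d(o,X)>m+s]\le\frac{E(p)}s,\qquad \Pr[d(y,X)\le m/2]\le\frac{2E(p)}m. \tag{2}$$
Take $s=m$ and cover $B(o,2m)$ by $\lambda^2$ balls of radius $m/2$. This gives $1\le(1+2\lambda^2)E(p)/m$ for every $p$. Hence
$$m\le K\cdot\mathrm{OPT},\qquad K=1+2\lambda^2. \tag{3}$$

**The linear program.** The best distribution $p$ supported on a set $S\subseteq M$ is found by minimizing $z$ subject to
$$\sum_{x\in S}p_x\,|f(x)-\bar f|\le z\qquad\text{for all }f\in\mathcal L. \tag{4}$$
Normalize $f$ to vanish at one fixed point. Then $f$ ranges over a rational polytope. The left side of (4) is convex in $f$, so only the vertices matter, and these have polynomial bit length.

We use the ellipsoid theorem [4]. It says that a linear program whose constraints have polynomial bit length can be solved with polynomially many steps and calls to a separation oracle. It thus suffices, given $p$, to find an $f$ maximizing the left side of (4).

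**(a)** Put $\rho=m+2m/\varepsilon$ and $\eta=\varepsilon m/(2K)$. Starting from $o$, greedily choose a maximal set $S\subseteq B(o,\rho)$ with pairwise distances greater than $\eta$. A ball of radius $\eta/2$ contains at most one point of $S$, so
$$|S|\le\lambda^{\lceil\log_2(2\rho/\eta)\rceil}.$$
This bound depends only on $\lambda$ and $\varepsilon$.

Take an optimal distribution and move it onto $S$ as follows.

- Move the mass outside $B(o,\rho)$ to $o$. By (2), this mass is at most $\varepsilon\,\mathrm{OPT}/(2m)$. Since $|f(o)-\bar f|\le m$ for all $f\in\mathcal L$, the error grows by at most $\varepsilon\,\mathrm{OPT}/2$.
- Move the remaining mass to nearest points of $S$. The error grows by at most $\eta$, which is at most $\varepsilon\,\mathrm{OPT}/2$ by (3).

It therefore suffices to solve the linear program on $S$. For each sign vector $\sigma\in\{\pm1\}^S$, maximize $\sum_{x\in S}p_x\sigma_x(f(x)-\bar f)$ over the polytope. Each of these $2^{|S|}$ problems is a linear program with $n$ variables and $O(n^2)$ constraints. The best of their solutions maximizes the left side of (4).

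**(b)** On a line we may take $\lambda=4$, so $K=33$. Translate the points so that $0=x_1<\dots<x_n$. Then $x_n\le d(x_1,o)+d(o,x_n)\le nm$.

Round each point down to a multiple of $\eta=\varepsilon m/(4K)$, keeping labels and multiplicities. A 1-Lipschitz function on a finite subset of $\mathbb R$ extends to one on $\mathbb R$ by interpolation. Rounding therefore changes each $E(p)$ by at most $2\eta$. By (3), an optimal distribution for the rounded instance has original error at most $\mathrm{OPT}+4\eta\le(1+\varepsilon)\mathrm{OPT}$.

After division by $\eta$, the rounded points are integers $0=a_1\le\dots\le a_n=A$, with $A\le4Kn/\varepsilon$. Write $f_i$ for the value at the $i$th point, and normalize $f_1=0$. In terms of increments, the polytope is the box $|f_{i+1}-f_i|\le a_{i+1}-a_i$. Its vertices satisfy $f_{i+1}=f_i\pm(a_{i+1}-a_i)$. Their values are integers in $[-A,A]$, and their partial sums are integers in $[-nA,nA]$.

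Form a layered graph with nodes $(i,w,s)$, where $w$ records $f_i$ and $s$ records $f_1+\dots+f_i$. Its edges are
$$(i,w,s)\to(i+1,\,w',\,s+w'),\qquad w'=w\pm(a_{i+1}-a_i).$$
For each integer $T\in[-nA,nA]$, give the node $(i,w,s)$ weight $p_i\,|w-T/n|$. Paths from $(1,0,0)$ to nodes $(n,w,T)$ correspond exactly to vertices $f$ with $\bar f=T/n$, and the weight of such a path is the left side of (4).

The graph is acyclic and has $O(n^2A^2)$ nodes. One longest-path computation for each $T$ thus finds a maximizing $f$ in polynomial time. $\square$
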